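# The limiting form of partial least squares for functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial least squares (PLS) depends nonlinearly on the responses, and for functional data its error at the optimal number of components has been described only through bounds. We find its limit. If the covariance eigenvalues decay like $j^{-\alpha}$ and the number $p$ of components grows like a power of the sample size, then PLS is asymptotically equivalent to a linear estimator. The shrinkage function of that estimator solves an extremal problem for entire functions whose exponential type is an explicit multiple of $p^{1+\alpha/2}$. This gives the exact asymptotic errors of prediction and slope estimation. When $p$ exceeds its optimal order, the shrinkage is described by a Bessel function that does not depend on the slope. For Brownian covariates this function is a cosine, and $p$ components cost as much as $p^2$ regressors. We deduce that PLS can improve on principal components by at most a bounded factor, and can be worse by an arbitrarily large one. We also show that bounding its shrinkage factors, as Frank and Friedman proposed, strictly reduces its limiting error.

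## 1. Introduction

Partial least squares (PLS), introduced by Wold (1975) and adapted to functional data by Preda and Saporta (2005), is the main competitor of principal component analysis (PCA) in linear regression with collinear predictors. Both methods multiply the least-squares coefficient in each principal direction by a shrinkage factor. For PCA the factors are zero or one. For PLS they are complicated functions of the responses, and some exceed one; see Frank and Friedman (1993) and Butler and Denham (2000). Frank and Friedman suggested bounding the factors by one. Krämer (2007) supported this numerically, but pointed out that the usual argument for it fails because the factors are random.

Delaigle and Hall (2012) gave an explicit formulation of functional PLS, and obtained consistency and stochastic expansions. They require the smallest eigenvalue of a $p\times p$ Hankel matrix to be of larger order than $n^{-1/2}$, where $n$ is the sample size. Under their conditions that eigenvalue decreases at least geometrically, so $p=O(\log n)$.

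Other work has exploited the connection with conjugate gradients. Blanchard and Krämer (2016) and Babii, Carrasco and Tsafack (2024) obtained optimal or nearly optimal rates for a variant of PLS. Hucker and Reiß (2024) obtained optimal rates for interpolated iterates, and Hucker, Reiß and Stark (2025) bounded the risk of those iterates by a multiple of the risk of gradient flow. Rates for noiseless problems are given by Hanke (1996) and Velikanov and Yarotsky (2024). For dimension proportional to sample size, see Ding and Trogdon (2022) and Lu, Goodhill and Hu (2026). Kim et al. (2026) show that PCA dominates monotone spectral filters, a class that does not contain PLS.

Bounds of this kind do not say how PLS shrinks, or whether it is more accurate than PCA when both converge at the same rate. In this paper we answer these questions by deriving the limit of the unmodified PLS estimator. The design is random, the moment conditions are of fourth order, and $p$ ranges over powers of $n$ that include the optimal one. On the relevant scale the shrinkage factors converge to a nonrandom function, and the nonlinearity of PLS has no first-order effect.

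## 2. Functional linear models

### 2.1. Model and conditions

We observe independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$, where
$$Y=g(X)+\varepsilon,\qquad g(x)=a_0+\langle b,x\rangle .$$
Here $X$ and $b$ lie in a separable Hilbert space, such as $L^2[0,1]$, and $E\|X\|^2<\infty$. The covariance operator $K$ of $X$ has eigenvalues $\theta_1>\theta_2>\cdots>0$ and a complete orthonormal sequence of eigenfunctions $\phi_j$. Put $b_j=\langle b,\phi_j\rangle$.

The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants. Throughout we assume that, for some $\alpha>1$ and $c_0>0$,
$$\theta_j\sim c_0j^{-\alpha},\qquad \theta_j-\theta_{j+1}\asymp j^{-\alpha-1},\tag{2.1}$$
$$E\{\langle X-EX,\phi_j\rangle^2\langle X-EX,f\rangle^2\}\le C\theta_j\langle f,Kf\rangle\quad\text{for all }j\text{ and }f.\tag{2.2}$$
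We also assume that $\varepsilon$ is independent of $X$ and has mean zero, variance $\sigma^2$, finite fourth moment and a bounded density.

Condition (2.1) is a two-sided version of the spacing condition of Hall and Horowitz (2007). Condition (2.2) holds for Gaussian processes, and whenever the standardized principal component scores are uniformly bounded.

We measure error by $\|v\|_s^2=\langle v,K^sv\rangle$. The case $s=0$ corresponds to estimation of the slope, and $s=1$ to prediction at a new curve.

### 2.2. The PCA and PLS estimators

Let $\hat K=n^{-1}\sum_i(X_i-\bar X)\otimes(X_i-\bar X)$ have rank $n_*$, eigenvalues $\hat\theta_1\ge\hat\theta_2\ge\cdots$ and eigenfunctions $\hat\phi_j$. Write
$$X_i-\bar X=n^{1/2}\sum_{j\le n_*}\hat\theta_j^{1/2}v_{ij}\hat\phi_j,$$
where $(v_{ij})$ is an $n\times n$ orthogonal matrix depending only on the $X_i$. Define
$$f_j=\hat\theta_j^{1/2}\langle b,\hat\phi_j\rangle,\qquad e_j=n^{-1/2}\sum_iv_{ij}\varepsilon_i,\qquad y_j=f_j+e_j .$$
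For $j\le n_*$ we have $y_j=n^{-1/2}\sum_iv_{ij}Y_i$, which is observed. Each function $Q$ defines an estimator
$$\hat b[Q]=\sum_{j\le n_*}\{1-Q(\hat\theta_j)\}\,\hat\theta_j^{-1/2}y_j\,\hat\phi_j ,$$
with shrinkage factors $1-Q(\hat\theta_j)$. The PCA estimator with $m$ components has factor one for $j\le m$ and zero otherwise.

The PLS estimator $\hat b_p$ is the least-squares estimator over the span of $\hat r,\hat K\hat r,\dots,\hat K^{p-1}\hat r$, where $\hat r=n^{-1}\sum_i(X_i-\bar X)Y_i$; see Helland (1988) and Delaigle and Hall (2012). Equivalently, $\hat b_p=\hat b[\hat Q_p]$, where $\hat Q_p$ minimizes
$$\sum_{j\le n_*}Q(\hat\theta_j)^2y_j^2\tag{2.3}$$
over polynomials of degree at most $p$ with $Q(0)=1$. Thus $\hat Q_p$ is an orthogonal polynomial for the measure $\sum_j\hat\theta_jy_j^2\delta_{\hat\theta_j}$, and its zeros are positive. Blazère, Gamboa and Loubes (2014) develop this point of view. The PLS predictor is $\hat g_p(x)=\bar Y+\langle\hat b_p,x-\bar X\rangle$.

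## 3. A limiting version of partial least squares

### 3.1. An extremal problem

Put $a=2/\alpha\in(0,2)$, and let $\nu$ be the measure on $(0,\infty)$ with $\nu(u,\infty)=u^{-a}$. Let $\zeta$ be any measure on $[0,\infty)$ such that $\zeta[0,u]\le Cu^C$ for $u\ge1$. Set
$$\mu(du)=u^2\zeta(du)+\nu(du).$$
In Section 4, $u^2$ will be a rescaled eigenvalue, $\zeta$ will represent the slope and $\nu$ the noise.

Let $\mathcal E_t$ be the set of even entire functions $R$ that are real on the real line, have exponential type at most $t$, and satisfy $R(0)=1$. The limiting version of (2.3) is
$$\Phi(R)=\int\{R(u)^2-e^{-u^2}\}\,\mu(du),\qquad V(t)=\inf_{R\in\mathcal E_t}\Phi(R).$$
The term $e^{-u^2}$ serves only to make the integral converge at zero. We call $t>0$ *regular* if $V(t-)=V(t)$.

**Theorem 3.1.** *For each $t>0$, $\Phi$ has a unique minimizer $R_t$ in $\mathcal E_t$, and $R_t$ takes negative values. All but countably many $t$ are regular. Every $t$ is regular if, on $(1,\infty)$, $\mu$ has a density lying between two positive multiples of a power of $u$.*

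Extremal problems of this kind are classical in prediction theory; see Dym and McKean (1976). The limiting errors of PLS will be
$$L_s(t)=\int u^{2s}R_t(u)^2\,\zeta(du)+\int u^{2s-2}\{1-R_t(u)\}^2\,\nu(du),\qquad s=0,1.\tag{3.1}$$
The first term is a squared bias and the second a variance. Both are finite.

### 3.2. Explicit solution when noise dominates

Let $J_v$ denote the Bessel function of the first kind.

**Theorem 3.2.** *If $\zeta=0$, then*
$$R_t(u)=\Gamma(1-1/\alpha)\,(tu/2)^{1/\alpha}J_{-1/\alpha}(tu),\qquad L_1(t)=(t/2)^{2/\alpha}\,\Gamma(1-1/\alpha)^2 .$$

For $\alpha=2$ this gives $R_t(u)=\cos tu$. Section 5 gives an explicit solution with $\zeta\ne0$.

## 4. Asymptotic properties of empirical PLS

### 4.1. Scaling

The number of components enters the limit through
$$\tau_p=\frac{4A_\alpha^{\alpha/2}}{(\alpha+2)\,c_0^{1/2}}\;p^{1+\alpha/2},\qquad A_\alpha=\frac{\Gamma(1/2+1/\alpha)}{\pi^{1/2}\,\Gamma(1+1/\alpha)} .$$
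For an arbitrarily small fixed $\delta>0$, we consider the range
$$n^\delta\le p\le n^{\kappa-\delta},\qquad \kappa=\min\{1/4,\ \alpha/(2\alpha+4)\}.\tag{4.1}$$

Put $N(x)=(c_0/x)^{1/\alpha}$. Given a scale $\lambda=\lambda(n)$, let $k=N(\lambda)$, which is asymptotic to the number of eigenvalues above $\lambda$. Define
$$\zeta_n=\frac{n\lambda}{\sigma^2k}\sum_jb_j^2\,\delta_{(\theta_j/\lambda)^{1/2}},\qquad \mathcal L_s(v)=\frac{n\lambda^{1-s}}{\sigma^2k}\,\|v\|_s^2 .$$
Our condition on the slope is that
$$\zeta_n\to\zeta\ \text{ vaguely on }[0,\infty),\qquad \zeta_n[0,u]\le Cu^C\ \text{ for all }n\text{ and }u\ge1.\tag{4.2}$$

To see what this involves, suppose that $\sum_{j>m}b_j^2=O(m^{-\gamma})$ for some $\gamma>0$. Then
$$\zeta_n[0,u]\le Cnk^{-\alpha-\gamma-1}u^{a\gamma}\qquad(u\ge1).\tag{4.3}$$
If $k\ge cn^{1/(\alpha+\gamma+1)}$, every subsequence therefore has a further subsequence along which (4.2) holds. If also $b_j^2\asymp j^{-\gamma-1}$, then every $t$ is regular for each of the resulting limits.

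### 4.2. Main result

**Theorem 4.1.** *Assume (4.1) and (4.2), and suppose that $\tau_p\lambda^{1/2}\to t$, where $t\in(0,\infty)$ is regular. Then the following limits hold in probability, for $s=0,1$.*

*(a) $\hat Q_p(\lambda z^2)\to R_t(z)$, uniformly on compact subsets of the complex plane.*

*(b) $\mathcal L_s(\hat b_p-b)\to L_s(t)$.*

*(c) Define the nonrandom function $Q^*(\theta)=R_t\{(\theta/\lambda)^{1/2}\}\,1(\theta\le M^2\lambda)$. If $M=M(n)$ diverges sufficiently slowly, then $\mathcal L_s(\hat b_p-\hat b[Q^*])\to0$.*

*The same is true if $p$ is replaced by a data-dependent $\hat p$ with $\hat p/p\to1$ in probability.*

Since $L_s(t)>0$, part (c) says that PLS differs from a linear estimator by an amount negligible relative to its error. This linear estimator is not the population version of PLS, since its shrinkage factors involve the noise through $\nu$.

The reason for the result is as follows. Some zeros of $\hat Q_p$ are spent in annihilating the largest eigenvalues one by one. Among the small eigenvalues, which are much more numerous, the other zeros behave as they would for a continuous weight. The balance between the two groups fixes the density of zeros near the origin, and hence the type $\tau_p$.

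The exponent in $\tau_p$ agrees with the noiseless rates of Hanke (1996) and Velikanov and Yarotsky (2024). The balance is an instance of the constrained equilibrium problem of Rakhmanov (1996), which Beckermann and Kuijlaars (2001) applied to conjugate gradients. That theory describes $p$th roots of the polynomials, whereas here we need the polynomials themselves, at the point where the random eigenvalues accumulate. For limits at the endpoint of a continuous weight, see Lubinsky (2008).

### 4.3. Implications of the main theorem

#### 4.3.1. The cost of $p$ components

Define
$$p_*=n^{\alpha/\{(\alpha+2)(\alpha+\gamma+1)\}},\qquad D_p=\Big(\frac2{\alpha+2}\Big)^{2/\alpha}A_\alpha\,\Gamma(1-1/\alpha)^2\,p^{1+2/\alpha}.$$
For all $\alpha>1$ and $\gamma>0$ the exponent in $p_*$ lies in $(0,\kappa)$. From now on we take $\delta$ so small that it lies in $(\delta,\kappa-\delta)$.

**Theorem 4.2.** *Suppose that $\sum_{j>m}b_j^2=O(m^{-\gamma})$, that $p/p_*\to\infty$ and that $p\le n^{\kappa-\delta}$. Then, in probability and uniformly for bounded $u\geq 0$,*
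$$\hat Q_p(u^2/\tau_p^2)\to\Gamma(1-1/\alpha)(u/2)^{1/\alpha}J_{-1/\alpha}(u),\qquad \frac{n\|\hat b_p-b\|_1^2}{\sigma^2D_p}\to1 .$$
*If $X$ is Gaussian and $X_0$ is an independent copy of $X$, then*
$$n^{1/2}\{\hat g_p(X_0)-g(X_0)\}/(\sigma D_p^{1/2})\to\mathrm N(0,1)\quad\text{in distribution.}$$

Thus PLS has the prediction error of least squares on $D_p$ regressors, and $D_p$ depends only on $p$ and $\alpha$. For sample-based measures of the degrees of freedom of PLS, see Krämer and Sugiyama (2011).

#### 4.3.2. The best number of components

**Theorem 4.3.** *Suppose that $\sum_{j>m}b_j^2\sim c_1m^{-\gamma}$, where $c_1,\gamma>0$. Take*
$$k=(nc_0c_1\gamma/\sigma^2)^{1/(\alpha+\gamma+1)},\qquad\lambda=c_0k^{-\alpha}.$$
*Then (4.2) holds with $\zeta[0,u]=u^{a\gamma}/\gamma$. For $s=0,1$ the function $L_s$ attains its minimum, and*
$$\min_{1\le p\le n^{\kappa-\delta}}\mathcal L_s(\hat b_p-b)\to\min_{t>0}L_s(t)\quad\text{in probability.}$$
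*If $\hat p$ achieves the minimum on the left, then the distance from $\tau_{\hat p}\lambda^{1/2}$ to the set of minimizers of $L_s$ tends to zero in probability.*

#### 4.3.3. Bounded shrinkage factors and principal components

Let $\hat b_p^{\,\mathrm{bd}}$ be obtained from $\hat b_p$ by replacing each shrinkage factor with the nearest point of $[-1,1]$. Define
$$P_s(v)=\int_{[0,v]}u^{2s}\,\zeta(du)+\int_v^\infty u^{2s-2}\,\nu(du).$$

**Theorem 4.4.** *Under the conditions of Theorem 4.1, the following hold for $s=0,1$.*

*(a) $\mathcal L_s(\hat b_p^{\,\mathrm{bd}}-b)$ converges in probability to a constant strictly smaller than $L_s(t)$.*

*(b) If $\zeta\{v\}=0$, the $\mathcal L_s$ error of PCA with $m\sim kv^{-a}$ components converges in probability to $P_s(v)$. Moreover,*
$$L_s(t)\ge(15\alpha)^{-1}\inf_vP_s(v).$$

*(c) In the setting of Theorem 4.3, $P_s$ is minimized at $v=1$, with*
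$$P_1(1)=1+\frac1{\alpha+\gamma},\qquad P_0(1)=\frac1\gamma+\frac1{\alpha+1}.$$
*For fixed $\alpha$, $\min_tL_s(t)/P_s(1)\to\infty$ as $\gamma\to\infty$.*

Part (a) confirms the conjecture of Frank and Friedman (1993) in this asymptotic setting. Part (b) shows that using the responses to build the basis gains at most a bounded factor, whatever the form of $\zeta$. Part (c) shows that the loss can be large when the slope is very smooth.

These results concern convergence in probability of the errors. We do not claim convergence of their expectations, or a limit for $p$ beyond the range (4.1).

## 5. An illustration

Let $X$ be Brownian motion on $[0,1]$, so that $\theta_j=\{(j-\frac12)\pi\}^{-2}$. Then $\alpha=2$, $\tau_p=2p^2$ and $D_p=p^2$. Under the conditions of Theorem 4.2, the shrinkage factor at an eigenvalue $\theta=O(p^{-4})$ is asymptotically $1-\cos(2p^2\theta^{1/2})$, and the prediction error is asymptotic to $\sigma^2p^2/n$.

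Now take $b\equiv1$. Then $b_j^2=2\theta_j$, and Theorem 4.3 applies with $\gamma=1$, $k=(2n/\sigma^2)^{1/4}/\pi$ and $\mu(du)=(u^2+u^{-2})\,du$. Put $x=2^{1/2}t$ and
$$B_1=-\frac{\sinh x+\sin x}{\sinh x-\sin x},\qquad B_2=\frac{2^{1/2}(\cosh x+\cos x)}{\sinh x-\sin x}.$$
We show in the Appendix that
$$R_t(u)=\frac{(1+B_1u^2)\cos tu+B_2u\sin tu}{1+u^4},\tag{5.1}$$
$$L_1(t)=\frac{\pi}{2}(t-B_2)+\frac{2^{3/2}\pi\cos(x/2)\cosh(x/2)}{\sinh x-\sin x},\tag{5.2}$$
$$L_0(t)=\frac\pi2\Big(\frac{t^3}3-B_2t^2+B_2^2t+B_1B_2\Big)+\frac{2^{3/2}\pi\sin(x/2)\sinh(x/2)}{\sinh x-\sin x}.\tag{5.3}$$
Numerical minimization of these elementary functions gives the following limiting errors.

| | Best PLS | Best PCA | Ratio |
|---|---|---|---|
| Prediction | $1.440$, at $t\approx2.11$ | $4/3$ | $1.08$ |
| Slope | $1.224$, at $t\approx1.93$ | $4/3$ | $0.92$ |

For prediction, PLS uses about $1.12\,(n/\sigma^2)^{1/8}$ components and PCA about $0.38\,(n/\sigma^2)^{1/4}$. In the limit, then, PLS uses far fewer components, predicts slightly less well, and estimates the slope better. This agrees qualitatively with the simulation studies reviewed by Babii, Carrasco and Tsafack (2024).

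## 6. Technical arguments

### 6.1. Proof of Theorem 3.1

Write $S_\epsilon(u)=\sin(\epsilon u)/(\epsilon u)$. High powers of $S_\epsilon$, with $\epsilon$ small, show that $V(t)<\infty$.

Let $R\in\mathcal E_t$ have $\Phi(R)<\infty$, and put $T=\int_{[1,\infty)}R^2d\mu$. The entire function $G=(R-1)/u^2$ satisfies $\int_{|u|\ge1}G^2du\le C(1+T)$, so it belongs to the Paley–Wiener space of type $t$. On that space the norms of $L^2(\mathbb R)$ and $L^2(|u|\ge1)$ are equivalent, because restriction to $[-1,1]$ is compact and no nonzero member vanishes outside $[-1,1]$. Hence
$$|R(z)-1|\le C(1+T)^{1/2}|z|^2e^{t|\operatorname{Im}z|}.\tag{6.1}$$
Since $R^2-e^{-u^2}\ge-2|R-1|$, it follows that $\Phi(R)\ge T-C(1+T)^{1/2}$. So $T$ is bounded along a minimizing sequence, and Montel's theorem and Fatou's lemma give a minimizer. It is unique by strict convexity.

For large $l$ and small $\epsilon$ we may perturb $R_t$ by multiples of $u^2S_\epsilon^{2l}$, and so $\int R_tu^2S_\epsilon^{2l}d\mu=0$. As $R_t(0)=1$, $R_t$ must take negative values.

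The function $V$ is monotone, so it has at most countably many discontinuities. Under the density condition, continuity of dilations in power-weighted $L^2$ spaces gives $\Phi\{R_t(x\,\cdot)\}\to\Phi(R_t)$ as $x\uparrow1$. Hence every $t$ is regular. $\square$

The same argument gives a criterion for identifying $R_t$. Suppose that the density condition holds, that $R\in\mathcal E_t$ and $\Phi(R)<\infty$, and that for some integer $l$,
$$\int RGu^2\,d\mu=0\quad\text{for all even entire }G\text{ of type}<t\text{ that are }O(|u|^{-l})\text{ on }\mathbb R.\tag{6.2}$$
Let $R+D\in\mathcal E_t$ have finite $\Phi$. By (6.1) we may take $u^2G(u)=D(xu)S_\epsilon(u)^l$, where $x<1$ and $\epsilon$ is small. Letting $\epsilon\to0$ and then $x\uparrow1$ gives
$$\int RD\,d\mu=0.\tag{6.3}$$
Therefore $\Phi(R+D)=\Phi(R)+\int D^2d\mu$, and $R=R_t$.

### 6.2. Proof of Theorem 3.2

Put $v=-1/\alpha$, and let $R$ be the stated function. It belongs to $\mathcal E_t$ and $R^2u^{-1-a}=O(u^{-2})$ at infinity, so $\Phi(R)<\infty$. The integral in (6.2) is a multiple of
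$$\int_0^\infty G(u)u^{v+1}J_v(tu)\,du=\frac12\int_{-\infty}^\infty G(u)u^{v+1}H_v^{(1)}(tu)\,du .$$
On the right we take boundary values from the upper half-plane, and we have used $H_v^{(1)}(ue^{i\pi})=-e^{-i\pi v}H_v^{(2)}(u)$. The integrand is $O(|z|^{2v+1})$ at zero, where $2v+1>-1$. By the Phragmén–Lindelöf theorem it is $O(|z|^{v+1/2-l})$ at infinity in the upper half-plane. For $l=3$ the integral therefore vanishes, and $R=R_t$.

Taking $D=1-R$ in (6.3) gives $L_1(t)=\int(1-R)\,d\nu$. Integrating by parts,
$$L_1(t)=t^a2^v\Gamma(1+v)\int_0^\infty u^vJ_{v+1}(u)\,du=t^a2^{2v}\Gamma(1+v)^2,$$
by formula 10.22.43 of Olver et al. (2010). $\square$

### 6.3. Proof of Theorem 4.1

We first reduce the problem to a deterministic one. We then show that polynomials of degree $p$ can produce, in the limit, no type larger than $t$, and that they can produce every smaller type.

#### 6.3.1. An event of high probability

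Put $\Delta=\hat K-K$, $\ell_n=n^{-1/2}\log n$ and $n_1=n^{1/2}/\log^2n$.

**Lemma 6.1.** *There are events $\Omega_n$, with probability tending to one, on which the following hold.*

*(i) $\|(K+x)^{-1/2}\Delta(K+x)^{-1/2}\|\le CN(x)\ell_n$ for $n^{-\alpha}\le x\le n$.*

*(ii) $|\hat\theta_j/\theta_j-1|\le Cj\ell_n$ for $j\le n_1$, and $\sum_{j>m}\hat\theta_j\le Cm^{1-\alpha}$ for $1\le m\le n$.*

*(iii) $\|1(\hat K\le x)1(K>2x)b\|^2\le CN(x)\ell_n^2$ whenever $x\le n$ is an integer power of $2$ and $N(x)\le n_1$.*

*(iv) For $\log n\le m\le n$,*
$$\Big|n\sum_{j\le m}e_j^2-\sigma^2m\Big|\le Cm^{3/4},\qquad n\Big(\sum_{j>m}f_je_j\Big)^2\le Cm^{3/4}\sum_{j>m}f_j^2 .$$

*(v) $y_j^2\ge n^{-5}$ for all $j\le n_*$.*

*Proof.* By (2.2), $E\langle\phi_j,\Delta f\rangle^2\le Cn^{-1}\theta_j\langle f,Kf\rangle$. Also $\sum_j\theta_j/(\theta_j+x)\le CN(x)$. Hence
$$E\|(K+x)^{-1/2}\Delta f\|^2\le Cn^{-1}N(x)\langle f,Kf\rangle.\tag{6.4}$$
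The operator in (i) thus has mean squared Hilbert–Schmidt norm at most $CN(x)^2/n$. Apply Markov's inequality at the $O(\log n)$ relevant powers of 2. Since the operator norm decreases in $x$, (i) follows.

The first part of (ii) follows from (i), with $x=\theta_j$, and the min–max principle. For the second part, Ky Fan's inequality gives $\sum_{j>m}\hat\theta_j\le\sum_{j>m}\theta_j+\sum_{j>m}\langle\phi_j,\Delta\phi_j\rangle$. The last sum has root mean square at most $Cn^{-1/2}m^{1-\alpha}$, and it suffices to consider dyadic $m$.

For (iii), put $\hat P=1(\hat K\le x)$ and $h=1(K>2x)b$. Iterating $\hat Ph=\hat K\hat PK^{-1}h-\hat P\Delta K^{-1}h$ gives
$$\hat Ph=-\sum_{r\ge0}\hat K^r\hat P\Delta K^{-r-1}h .$$
By (i), $\|\hat P(K+x)^{1/2}\|^2\le4x$ for large $n$. Therefore
$$\|\hat Ph\|\le2\sum_{r\ge0}x^{r+1/2}\|(K+x)^{-1/2}\Delta K^{-r-1}h\| .$$
By (6.4), the $r$th term has root mean square at most $C2^{-r}\{N(x)/n\}^{1/2}\|b\|$. Markov's inequality now gives (iii).

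For (iv) and (v), condition on the $X_i$. Then $n\sum_{j\le m}e_j^2$ has mean $\sigma^2m$ and variance at most $Cm$, and $n(\sum_{j>m}f_je_j)^2$ has mean $\sigma^2\sum_{j>m}f_j^2$. So for a given $m$ the bounds in (iv) fail with probability $O(m^{-1/2})$. The sum of these probabilities over $m=n$ and the fourth powers $m\in[\frac12\log n,n]$ tends to zero. Consecutive points of this grid differ by $O(m^{3/4})$. The first bound extends to all $m$ by monotonicity, and then the second extends by the Cauchy–Schwarz inequality.

Finally, $\max_i|v_{ij}|\ge n^{-1/2}$, so $y_j$ has conditional density at most $Cn$. A union bound gives (v). $\square$

The events $\Omega_n$ do not depend on $p$ or $\lambda$. From now on we fix an arbitrary sequence of samples belonging to $\Omega_n$, and prove the assertions as ordinary limits. The argument applies equally along subsequences, and allows $p$ to depend on the sample. This gives convergence in probability and, after decreasing $\delta$, the statement about $\hat p$.

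We may also assume that $\lambda=\tau_p^{-2}$, so that $t=1$. Indeed, this change of scale replaces $\mu$ by $t^{-a}$ times its image under $u\mapsto tu$. It preserves regularity, replaces $R_t(u)$ by $R_t(u/t)$, and multiplies both sides of (b) asymptotically by $t^{2s-2-a}$. With this choice,
$$k=\{4/(\alpha+2)\}^aA_\alpha\,p^{1+a},\qquad \max(k,p^2)\le Cn^{1/2-\delta}.\tag{6.5}$$

#### 6.3.2. The empirical measures

We call $u_j=(\hat\theta_j/\lambda)^{1/2}$, for $j\le n_*$, the *nodes*. Let $\hat\mu$, $\hat\nu$ and $\hat\chi$ place at $u_j$ the masses $y_j^2$, $e_j^2$ and $f_je_j$, each multiplied by $n/(\sigma^2k)$. Define $\hat\zeta$ like $\zeta_n$, with $\hat K$ in place of $K$; it has an atom at zero coming from the null space of $\hat K$. Then
$$\hat\mu=u^2\hat\zeta+2\hat\chi+\hat\nu .$$

**Lemma 6.2.** *(a) Vaguely on $[0,\infty)$, $\hat\zeta\to\zeta$, $\hat\chi\to0$, $u^2\hat\nu\to u^2\nu$ and $u^2\hat\mu\to u^2\mu$. Also $\hat\nu(u,\infty)\to u^{-a}$ for $u>0$, and $\hat\mu[1,u]\le Cu^C$ for $u\ge1$.*

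*(b) For each $x>0$, the number of nodes exceeding $px$ is asymptotic to $k(px)^{-a}$. These nodes are at least $c$ apart, and each has $\hat\mu$-mass at least $cu_j^{-C}$.*

*(c) For each $h\in(0,1]$ there is a $\delta_0>0$ such that, for large $n$, $\hat\mu(u,u+h]\ge cu^{-C}$ whenever $1\le u\le\delta_0p$.*

*Proof.* (a) Let $u\ge1$, and let $x$ be the power of 2 in $[\lambda u^2,2\lambda u^2)$. By Lemma 6.1(iii),
$$\frac{n\lambda}{k}\|1(\hat K\le x)1(K>2x)b\|^2\le C\lambda\log^2n\to0\tag{6.6}$$
uniformly in $u$; the left side vanishes if $x>n$. Hence $\hat\zeta[0,u]\le2\zeta_n[0,2u]+o(1)\le Cu^C$.

By Lemma 6.1(i), $\lambda\|(\hat K+\lambda)^{-1}-(K+\lambda)^{-1}\|\to0$. A continuous function $\psi$ supported in $[0,u]$ is a uniform limit of polynomials in $(1+v^2)^{-1}$, and so
$$\|\psi\{(\hat K/\lambda)^{1/2}\}-\psi\{(K/\lambda)^{1/2}\}\|\to0 .$$
Apply these operators to $1(K\le2x)b$, whose squared norm is $O\{k/(n\lambda)\}$, and use (6.6) for the rest of $b$. This gives $\int\psi\,d\hat\zeta-\int\psi\,d\zeta_n\to0$.

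Let $m(u)$ be the number of nodes exceeding $u$. For fixed $u>0$, Lemma 6.1(ii) gives $m=m(u)\sim ku^{-a}$, and then (iv) gives $\hat\nu(u,\infty)\to u^{-a}$. Summation by parts, together with (iv) and (ii), gives
$$\sum_{j>m}\hat\theta_je_j^2\le\sum_j\min(\hat\theta_j,\hat\theta_m)e_j^2\le\frac Cn\sum_j\min(\hat\theta_j,\hat\theta_m)\le\frac{Cm^{1-\alpha}}n .$$
Thus $\limsup_n\int_0^uv^2\hat\nu(dv)\le Cu^{2-a}$, and it follows that $u^2\hat\nu\to u^2\nu$.

By the Cauchy–Schwarz inequality, $|\hat\chi|[0,u]^2\le\hat\zeta[0,u]\int_0^uv^2\hat\nu(dv)=O(1)$. By Lemma 6.1(iv),
$$\hat\chi[0,u]^2\le Cm(u)^{3/4}k^{-1}u^2\hat\zeta[0,u]\qquad\text{if }m(u)\ge\log n.\tag{6.7}$$
This tends to zero for each $u>0$, so $\hat\chi\to0$. The statements about $\hat\mu$ follow, the bound because $\hat\mu\le2u^2\hat\zeta+2\hat\nu$.

(b) Put $u_j^0=(\theta_j/\lambda)^{1/2}\asymp(k/j)^{\alpha/2}$. By (2.1), (6.5) and Lemma 6.1(ii), for $j\le n_1$,
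$$u_j^0-u_{j+1}^0\asymp u_j^0/j\asymp(u_j^0/p)^{1+a},\qquad|u_j-u_j^0|\le Cj\ell_nu_j^0 .\tag{6.8}$$
This gives the count. For $j\le Cp$ the perturbation is of smaller order than the gap, because $p^2\ell_n\to0$. This gives the separation. The bound on the masses follows from Lemma 6.1(v) and $p\ge n^\delta$.

(c) For $cp\le j\le Ck$, (6.8) gives $|u_j-u_j^0|\le C\ell_n\max(k,p^2)\to0$. Count the points $u_j^0$ in the middle half of $(u,u+h]$. If $\delta_0$ is small, we find that $(u,u+h]$ contains at least $\max(1,cku^{-1-a})$ nodes.

Let $\eta>0$ be small. If $u>p^\eta$, then Lemma 6.1(v) gives $\hat\mu(u,u+h]\ge n^{-5}\ge u^{-5/(\eta\delta)}$. If $u\le p^\eta$, then Lemma 6.1(iv) and (6.7) give
$$\hat\mu(u,u+h]\ge\hat\nu(u,u+h]+2\hat\chi(u,u+h]\ge cu^{-1-a}-Ck^{-1/8}u^C .$$
The last term is negligible if $\eta$ is small enough. $\square$

#### 6.3.3. Polynomials with prescribed zeros

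Put $r(q)=4(\alpha+2)^{-1}q^{-\alpha/2}$. For $0<m\le\infty$, let $\omega_m$ be the measure on $(0,\infty)$ with density
$$\frac2\pi\int_0^m\frac{1\{x<r(q)\}}{\{r(q)^2-x^2\}^{1/2}}\,dq .$$
It has total mass $m$. The representation of zero distributions as mixtures of arcsine laws is taken from Buyarov and Rakhmanov (1999) and Kuijlaars and Van Assche (1999). We need three elementary properties.

First, the arcsine law on $[0,1]$ with density $(2/\pi)(1-x^2)^{-1/2}$ has $a$th moment $A_\alpha$. Therefore, by (6.5),
$$\omega_\infty(x,\infty)=\{4/(\alpha+2)\}^aA_\alpha x^{-a}=k(px)^{-a}/p .$$
By Lemma 6.2(b), the number of nodes exceeding $px$ is thus $p\,\omega_\infty(x,\infty)+o(p)$. Clearly $\omega_m\le\omega_\infty$, with equality on $(r(m),\infty)$.

Second, for finite $m$ the density of $\omega_m$ is continuous near zero, where it takes the value $m^{1+\alpha/2}/\pi$. It is bounded, because $\omega_m\le\omega_\infty$. Define the quantiles $\xi_i$ by $p\,\omega_m(0,\xi_i/p]=i-\frac12$. They are at least $c$ apart, and for fixed $i$,
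$$\xi_i\to(i-\tfrac12)\pi/m^{1+\alpha/2}.\tag{6.9}$$

Third,
$$\int\log|1-x^2/v^2|\,\omega_m(dv)\ge0,\quad\text{with equality for }0\le x\le r(m).\tag{6.10}$$
Indeed, for the arcsine law on $[0,r]$ the integral is zero if $x\le r$, and is $2\operatorname{arcosh}(x/r)$ otherwise.

**Lemma 6.3.** *Let $\omega$ be a finite measure on $(0,\infty)$ with bounded density, and put $U(x)=\int\log|1-x^2/v^2|\,\omega(dv)$. Let $Z=Z_n\subset(0,\infty)$ be a finite set such that the points of $Z\cup\{0\}$ are at least $c$ apart. Suppose that*
$$D(v)=\#\{w\in Z:w\le v\}-p\,\omega(0,v/p]$$
*is $O(1)$ uniformly for $v\le\delta_0p$, and $o(p)$ uniformly for all $v$. Put $W(z)=\prod_{w\in Z}(1-z^2/w^2)$. Then, for each fixed $L$ and uniformly for $u\in[0,Lp]\setminus Z$,*
$$\log|W(u)|=pU(u/p)+\log\min\{1,\operatorname{dist}(u,Z)\}+O\{\log(2+u)\}+o(u^2/p).$$
*The error terms depend on $Z$ only through the assumed bounds.*

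*Proof.* For $r\ge1$ put
$$\Lambda_r(v)=\log\max(|v-u|,r)+\log\max(v+u,r)-2\log\max(v,r).$$
This function vanishes at infinity and has total variation $O\{\log(2+u/r)\}$. Since $Z$ is separated and $\omega$ has bounded density,
$$\log|W(u)|-pU(u/p)=\log\min\{1,\operatorname{dist}(u,Z)\}+\int\Lambda_1\,dD+O(1).$$

Suppose that $u\le\delta_0p/2$, and integrate by parts. The range $v\le\delta_0p$ contributes $O\{\log(2+u)\}$. Beyond it, $\Lambda_1(v)=\log(1-u^2/v^2)$ has variation $O(u^2/p^2)$, so the contribution is $o(u^2/p)$.

Suppose that $\delta_0p/2<u\le Lp$, and fix $\eta>0$. Replacing $\Lambda_1$ by $\Lambda_{\eta p}$ changes the integral by at most $C(\eta p+\log p)$, again by separation and boundedness of the density. Integration by parts gives $\int\Lambda_{\eta p}\,dD=o(p)$. Since $\eta$ is arbitrary, $\int\Lambda_1\,dD=o(p)=o(u^2/p)$. $\square$

#### 6.3.4. An upper bound for the type

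For an even polynomial $R$ put $\|R\|_*^2=\int_{[1,\infty)}R^2u^{-2}\,d\hat\mu$.

**Lemma 6.4.** *For each $t'>1$ there is a $C$ such that, for large $n$, every real even polynomial $R$ of degree at most $2p$ satisfies*
$$|R(z)|\le C\|R\|_*\exp(t'|z|+C|z|^2/p)\qquad(z\in\mathbb C).$$

*Proof.* We interpolate $R$ at a suitable set of nodes. Choose $m>1$ and $t_1$ with $m^{1+\alpha/2}<t_1<t'$, and choose $L$ with $\omega_m(0,L]>1$. Let $\omega$ be the restriction of $\omega_m$ to $(0,L]$. By (6.10),
$$U(x)\ge-\int_L^\infty\log(1-x^2/v^2)\,\omega_m(dv)\ge cx^2\qquad(0\le x\le L).\tag{6.11}$$
Choose $h\in(0,1]$ so that the quantiles $\xi_i$ of $\omega_m$ are at least $4h$ apart. Then choose $\delta_0<L$ so small that Lemma 6.2(c) applies and the density of $\omega$ is at most $t_1/\pi$ on $(0,\delta_0]$.

For each $i$ with $1\le\xi_i\le\delta_0p$, put into $Z$ a node in $(\xi_i,\xi_i+h]$ at which $|R|$ is least. Add nodes from $(\delta_0p+4h,Lp]$, chosen independently of $R$, so that $D=o(p)$. This is possible because $\omega\le\omega_\infty$: partition $(\delta_0,L]$ into intervals $I$, take $p\,\omega(I)+o(p)$ nodes from each $pI$, and let the mesh decrease slowly.

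Lemma 6.2(b), (c) bound $R$ on $Z$. Lemma 6.3, on letting $u\to w$, bounds $W'(w)$; the term $o(u^2/p)$ is absorbed by (6.11). For a constant $C_1$ we obtain
$$|R(w)|\le Cw^{C_1}\|R\|_*,\qquad|W'(w)|\ge cw^{-C_1}\qquad(w\in Z).$$

Fix an integer $l\ge C_1+1$. For the first $l$ indices $i$ used above, add a further node, minimizing $|R|$ among the nodes in $(\xi_i+2h,\xi_i+3h]$. Call the enlarged set $\tilde Z$ and its polynomial $\tilde W$. The new points are bounded and at distance at least $h$ from all the others, and $|W|\ge c$ at them by Lemma 6.3. So $|\tilde W'(w)|\ge cw^{2l-C_1}$ on $\tilde Z$, and therefore
$$\sum_{w\in\tilde Z}|R(w)/\tilde W'(w)|\le C\|R\|_*\sum_{w\in\tilde Z}w^{-2}\le C\|R\|_* .$$
For large $n$ the set $\tilde Z$ has more than $p$ points. Lagrange interpolation in the variable $z^2$ gives
$$|R(z)|=\bigg|\sum_{w\in\tilde Z}\frac{R(w)}{\tilde W'(w)}\,\frac{2w\tilde W(z)}{z^2-w^2}\bigg|\le C\|R\|_*\prod_{w\in\tilde Z}(1+|z|^2/w^2).$$
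We have $\xi_i\ge(i-\frac12)\pi/t_1$ when $\xi_i\le\delta_0p$, so the first group of nodes contributes at most $\cosh(t_1|z|)$ to the product. The second group contributes at most $\exp(C|z|^2/p)$, and the last $l$ nodes at most $(1+|z|^2)^l$. $\square$

#### 6.3.5. Attaining every smaller type

Define $\hat\Phi$ like $\Phi$, with $\hat\mu$ in place of $\mu$. By (2.3), $\hat R(u)=\hat Q_p(\lambda u^2)$ minimizes $\hat\Phi$ over even polynomials of degree at most $2p$ that equal one at zero.

**Lemma 6.5.** $\limsup_n\hat\Phi(\hat R)\le V(1-)$.

*Proof.* Fix $m<1$, and put $t'=m^{1+\alpha/2}$ and $r=r(m)$. Let $Z$ consist of the quantiles $\xi_i\le pr-1$ of $\omega_m$ and all the nodes exceeding $pr$. Lemma 6.3 applies with $\omega=\omega_m$, and $\#Z=mp+o(p)$. For $0<\eta<1-m$ put
$$W^*(z)=W(z)\{1-z^2/(pr)^2\}^{\lfloor\eta p\rfloor}.$$
For large $n$ this polynomial has degree at most $2p$. It vanishes at all nodes beyond $pr$. On $[0,pr]$ we have $U(u/p)=0$ by (6.10), and the extra factor absorbs the term $o(u^2/p)$. So $|W^*(u)|\le C(1+u)^{C_2}$ at every node. By (6.9), and because the $i$th point of $Z$ is at least $ci$, $W^*(z)\to\cos t'z$ locally uniformly.

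Put $x_i=(i-\frac12)\pi/t'$. For a large fixed $l$, and $i>l$, define
$$\Pi(z)=\prod_{j\le l}(1-z^2/x_j^2),\qquad G_i(z)=\frac{\cos t'z}{\Pi(z)(1-z^2/x_i^2)} .$$
Remove from $W^*$ the factors belonging to $\xi_1,\dots,\xi_l$ and $\xi_i$. The resulting polynomials converge locally uniformly to $G_i$, and are $O\{(1+u)^{C_2-2l}\}$ at the nodes. If $l$ is large, Lemma 6.2(a) therefore gives
$$\limsup_n\hat\Phi(\hat R)\le\Phi(G)\tag{6.12}$$
for every finite linear combination $G$ of the $G_i$ with $G(0)=1$.

Now let $R\in\mathcal E_{t''}$, where $t''<t'$ and $\Phi(R)<\infty$. Put $R^\epsilon=RS_\epsilon^{2l+4}$. By (6.1), for small $\epsilon$ the function $\Pi R^\epsilon$ belongs to the Paley–Wiener space of type $t'$. It is even and vanishes at $x_1,\dots,x_l$. Its sampling series at the points $\pm x_i$ thus has the form $\sum_{i>l}c_i\Pi G_i$, and converges uniformly on horizontal strips.

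Consequently $\sum_{i>l}c_iG_i$ converges to $R^\epsilon$ locally uniformly, and also uniformly on the real line after multiplication by $(1+|u|)^{2l}$. Normalizing the partial sums to equal one at zero, we see that (6.12) holds for $G=R^\epsilon$. Letting $\epsilon\to0$, it holds for $G=R$ by dominated convergence. Since $t''$ can be arbitrarily close to one, the lemma follows. $\square$

#### 6.3.6. Completion of the proof

Put $T=\int_{[1,\infty)}\hat R^2d\hat\mu$, so that $\|\hat R\|_*^2\le T$. Lemma 6.4 and Cauchy's estimates give
$$|\hat R(u)-1|\le C\|\hat R\|_*u^2\qquad(0\le u\le1).\tag{6.13}$$
Hence $\hat\Phi(\hat R)\ge T-C-CT^{1/2}$, and $T$ is bounded by Lemma 6.5. By Lemma 6.4 the functions $\hat R$ form a normal family, and each of its limit points $R$ belongs to $\mathcal E_1$.

Let $\psi_M$ equal one on $[0,M]$, vanish beyond $M+1$, and be linear in between. Along a subsequence with $\hat R\to R$, Lemma 6.2(a) gives
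$$\int(\psi_M\hat R^2-e^{-u^2})\,d\hat\mu\to\int(\psi_MR^2-e^{-u^2})\,d\mu .$$
The right side increases to $\Phi(R)$ as $M\to\infty$. By Lemma 6.5 and regularity,
$$\Phi(R)+\lim_{M\to\infty}\limsup_n\int(1-\psi_M)\hat R^2\,d\hat\mu\le V(1-)=V(1)\le\Phi(R).$$
So $R=R_1$, which proves (a). We also obtain
$$\lim_{M\to\infty}\limsup_n\int_{(M,\infty)}\hat R^2\,d\hat\mu=0.\tag{6.14}$$

Define $\hat{\mathcal L}_s$ like $\mathcal L_s$, with $\hat K$ in place of $K$. Then $\hat{\mathcal L}_0=\mathcal L_0$. By Lemma 6.1(i) with $x=\lambda$, uniformly in $v$,
$$|\mathcal L_1(v)-\hat{\mathcal L}_1(v)|\le o(1)\{\hat{\mathcal L}_0(v)+\hat{\mathcal L}_1(v)\}.\tag{6.15}$$
It therefore suffices to prove (b) and (c) for $\hat{\mathcal L}_s$. For $j\le n_*$,
$$\hat\theta_j^{1/2}\langle\hat b_p-b,\hat\phi_j\rangle=\{1-\hat R(u_j)\}e_j-\hat R(u_j)f_j=e_j-\hat R(u_j)y_j.\tag{6.16}$$
Thus
$$\hat{\mathcal L}_s(\hat b_p-b)=\int u^{2s}\hat R^2d\hat\zeta-2\int u^{2s-2}\hat R(1-\hat R)\,d\hat\chi+\int u^{2s-2}(1-\hat R)^2d\hat\nu.\tag{6.17}$$

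Insert the factor $\psi_M$, with $M\ge1$, in these integrals. Since $(1-\hat R)/u^2$ converges locally uniformly, Lemma 6.2(a) shows that the sum converges to the correspondingly truncated version of (3.1). By the last expression in (6.16), the remainder is nonnegative and at most
$$2\hat\nu(M,\infty)+2\int_{(M,\infty)}\hat R^2d\hat\mu .$$
Now (6.14) gives (b).

Finally, for fixed $M\ge1$,
$$\hat{\mathcal L}_s(\hat b_p-\hat b[Q^*])\le\int_{(0,M]}u^{2s-2}(\hat R-R_1)^2d\hat\mu+\int_{(M,\infty)}\hat R^2d\hat\mu .$$
The first term tends to zero, because $(\hat R-R_1)/u^2\to0$ locally uniformly. Hence it also tends to zero if $M$ diverges slowly. The second term then tends to zero by (6.14), and (c) follows. $\square$

### 6.4. Proof of Theorem 4.2

Take $\lambda=\tau_p^{-2}$. By (4.3), condition (4.2) holds with $\zeta=0$. The first two assertions follow from Theorems 3.1, 3.2 and 4.1, since $kL_1(1)=D_p$ by (6.5).

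Put $v=\hat b_p-b$ and $\bar\varepsilon=n^{-1}\sum_i\varepsilon_i$. Then
$$\hat g_p(X_0)-g(X_0)=\langle v,X_0-EX\rangle+\bar\varepsilon-\langle v,\bar X-EX\rangle .$$
Given the sample, the first term is $\mathrm N(0,\|v\|_1^2)$. The second is $O_P(n^{-1/2})$. The third is bounded in absolute value by
$$\|(K+\lambda)^{1/2}v\|\,\|(K+\lambda)^{-1/2}(\bar X-EX)\|=O_P(k/n),$$
where we used Theorem 4.1(b) for both values of $s$. The last two terms are $o_P\{(k/n)^{1/2}\}$, and the normal limit follows. $\square$

### 6.5. Proof of Theorem 4.3

We have $\zeta_n[0,u]\sim n\lambda c_1(ku^{-a})^{-\gamma}/(\sigma^2k)=u^{a\gamma}/\gamma$. With (4.3) this gives (4.2), and every $t$ is regular by Theorem 3.1.

Fix samples in $\Omega_n$ and any sequence $p\le n^{\kappa-\delta}$. Passing to a subsequence, suppose that $t_n=\tau_p\lambda^{1/2}\to t\in[0,\infty]$. If $0<t<\infty$, then $\mathcal L_s(\hat b_p-b)\to L_s(t)$ by Section 6.3, and every such $t$ arises from some sequence. We show that $\mathcal L_s(\hat b_p-b)\to\infty$ if $t=\infty$ or $t=0$. All the assertions then follow on applying these facts to a minimizing sequence.

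If $t=\infty$, apply Section 6.3 on the scale $\tau_p^{-2}$, where the limiting slope measure is zero. This gives $\mathcal L_s(\hat b_p-b)\asymp t_n^{a+2-2s}\to\infty$.

Let $t=0$. We use the measures of Section 6.3.2 on the present scale $\lambda$, and write $\hat{\mathcal L}_s$ for $\hat{\mathcal L}_s(\hat b_p-b)$. For $0<\epsilon<1$, apply Lemma 6.4 with a degree $p'\ge p$ such that $\tau_{p'}\lambda^{1/2}\to\epsilon$. After rescaling it gives
$$|\hat R(z)|\le C_\epsilon\|\hat R\|_*\exp\{2\epsilon|z|+o(1)|z|^2\}.\tag{6.18}$$
In particular (6.13) holds. From (6.16), and from (6.13) for the part of the spectrum with $u<1$,
$$\|\hat R\|_*^2\le2\min(\hat{\mathcal L}_0,\hat{\mathcal L}_1)+C,\qquad\hat{\mathcal L}_0\le\hat{\mathcal L}_1+C(1+\|\hat R\|_*^2)\le C(1+\hat{\mathcal L}_1).$$

Suppose that $\mathcal L_s(\hat b_p-b)$ is bounded along a subsequence, for either value of $s$. These inequalities and (6.15) show that $\|\hat R\|_*$ is bounded. By (6.18), a further subsequence of $\hat R$ converges to an even entire function $R$ of type zero, with $R(0)=1$ and $\int_1^\infty R^2u^{a\gamma-1}du<\infty$. Then $(R-1)/u^2$ is square integrable and of type zero, so it vanishes by the Paley–Wiener theorem. But $R\equiv1$ makes the last integral infinite, which is a contradiction. $\square$

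### 6.6. Proof of Theorem 4.4

(a) Bounding the factors replaces $\hat R$ by its nearest point in $[0,2]$. This operation is Lipschitz, and increases neither $|\hat R|$ nor $|1-\hat R|$. So the argument following (6.17) applies, and the limit is (3.1) with $R_t$ modified in the same way. Neither integrand increases. The second decreases strictly on the set where $R_t<0$, which is open and nonempty by Theorem 3.1.

(b) For PCA the cross term in (6.17) vanishes and $u_m\to v$. The limit $P_s(v)$ follows from Lemma 6.2(a) and (6.15).

By Theorem 4.1(a), $R_t$ is a locally uniform limit of products $\prod(1-z^2/w^2)$ with real $w$. Put $\rho=-R_t''(0)/2$. Then
$$|R_t(z)|\le e^{\rho|z|^2},\qquad1-\rho u^2\le R_t(u)\le e^{-\rho u^2}\quad\text{if }\rho u^2\le\tfrac12 .$$
Here $\rho>0$, because $R_t\not\equiv1$. Put $v=(2\rho)^{-1/2}$. On $[0,v]$ we have $R_t\ge\frac12$ and $1-R_t\ge\frac38u^2/v^2$. Hence
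$$L_s(t)\ge\frac14\int_{[0,v]}u^{2s}d\zeta+\frac9{64}\,\frac{a}{2s+2-a}\,v^{2s-2-a}.\tag{6.19}$$
The second term of $P_s(v)$ equals $av^{2s-2-a}/(2-2s+a)$. Since $(2-2s+a)/(2s+2-a)\ge1/(2\alpha)$, the right side of (6.19) is at least $P_s(v)/(15\alpha)$.

(c) The derivative $P_s'(v)=av^{2s}(v^{a\gamma-1}-v^{-3-a})$ changes sign at $v=1$, and the stated values follow by integration. They remain bounded as $\gamma\to\infty$.

Suppose that $\min_tL_s(t)$ were bounded along a sequence $\gamma\to\infty$. By (6.19) the corresponding values of $\rho$ would be bounded. A subsequence of the functions $R_t$ would then converge to an entire function $R$ with $R(0)=1$. But $\int_2^3R_t^2u^{a\gamma-1}du$ would be bounded too, which forces $R=0$ on $[2,3]$. This is impossible. $\square$

## Appendix: Derivation of (5.1)–(5.3)

Put $w=e^{i\pi/4}$. Since $\tan tw=(\sin x+i\sinh x)/(\cos x+\cosh x)$, the constants $B_1$ and $B_2$ satisfy $1+iB_1=-B_2w\tan tw$. So the numerator in (5.1) vanishes at $w$. Being real and even, it vanishes at all four zeros of $1+u^4$.

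The function $R$ defined by (5.1) therefore belongs to $\mathcal E_t$. It is $O(u^{-2})$, so $\Phi(R)<\infty$. The integral in (6.2) equals
$$\int_0^\infty\{(1+B_1u^2)\cos tu+B_2u\sin tu\}\,G(u)\,du .$$
For $l=4$ this vanishes, because the Fourier transform of $G$ is zero near $\pm t$. Hence $R=R_t$.

Next put
$$F(z)=(1+B_1z^2-iB_2z)e^{itz},\qquad h_s(z)=z^{2s-4}\Big\{R_t(z)F(z)-\frac{2F(z)}{1+z^4}+1\Big\}.$$
On the real line $\operatorname{Re}F=(1+u^4)R_t$, so $2L_s(t)=\int_{-\infty}^\infty\operatorname{Re}h_s(u)\,du$. In the upper half-plane $h_s$ is $O(|z|^{-2})$ at infinity and has simple poles at $w$ and $-\bar w$. It satisfies $h_s(-\bar z)=\overline{h_s(z)}$, and its principal part at zero contains only odd powers. Closing the contour, with an indentation at zero, gives
$$2L_s(t)=\pi i\operatorname{Res}_0h_s-4\pi\operatorname{Im}\operatorname{Res}_wh_s .$$
Taylor expansion gives
$$\operatorname{Res}_0h_1=-i(t-B_2),\qquad\operatorname{Res}_0h_0=-i(t^3/3-B_2t^2+B_2^2t+B_1B_2).$$
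Also $\operatorname{Res}_wh_s=\frac12w^{2s-3}F(w)$, where $F(w)=-iB_2w/\cos tw$, and
$$\frac1{\cos tw}=\frac{2\{\cos(x/2)\cosh(x/2)+i\sin(x/2)\sinh(x/2)\}}{\cos x+\cosh x}.$$
Substitution gives (5.2) and (5.3).

## References

Babii, A., Carrasco, M. and Tsafack, I. (2024). Functional partial least-squares: Adaptive estimation and inference. arXiv:2402.11134.

Beckermann, B. and Kuijlaars, A. B. J. (2001). Superlinear convergence of conjugate gradients. *SIAM J. Numer. Anal.* **39** 300–329.

Blanchard, G. and Krämer, N. (2016). Convergence rates of kernel conjugate gradient for random design regression. arXiv:1607.02387.

Blazère, M., Gamboa, F. and Loubes, J.-M. (2014). PLS: A new statistical insight through the prism of orthogonal polynomials. arXiv:1405.5900.

Butler, N. A. and Denham, M. C. (2000). The peculiar shrinkage properties of partial least squares regression. *J. Roy. Statist. Soc. Ser. B* **62** 585–593.

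Buyarov, V. S. and Rakhmanov, E. A. (1999). Families of equilibrium measures in an external field on the real axis. *Sb. Math.* **190** 791–802.

Delaigle, A. and Hall, P. (2012). Methodology and theory for partial least squares applied to functional data. *Ann. Statist.* **40** 322–352.

Ding, X. and Trogdon, T. (2022). The conjugate gradient algorithm on a general class of spiked covariance matrices. *Quart. Appl. Math.* **80**.

Dym, H. and McKean, H. P. (1976). *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*. Academic Press, New York.

Frank, I. E. and Friedman, J. H. (1993). A statistical view of some chemometrics regression tools (with discussion). *Technometrics* **35** 109–148.

Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* **35** 70–91.

Hanke, M. (1996). Asymptotics of orthogonal polynomials and the numerical solution of ill-posed problems. *Numer. Algorithms* **11**.

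Helland, I. S. (1988). On the structure of partial least squares regression. *Comm. Statist. Simulation Comput.* **17** 581–607.

Hucker, L. and Reiß, M. (2024). Early stopping for conjugate gradients in statistical inverse problems. arXiv:2406.15001.

Hucker, L., Reiß, M. and Stark, T. (2025). Comparing regularisation paths of (conjugate) gradient estimators in ridge regression. arXiv:2503.05542.

Kim, J., Fu, H., Bartlett, P., Lee, J. D. and Wu, J. (2026). Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.

Krämer, N. (2007). An overview on the shrinkage properties of partial least squares regression. *Comput. Statist.* **22** 249–273.

Krämer, N. and Sugiyama, M. (2011). The degrees of freedom of partial least squares regression. *J. Amer. Statist. Assoc.* **106** 697–705.

Kuijlaars, A. B. J. and Van Assche, W. (1999). The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients. *J. Approx. Theory* **99** 167–197.

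Lu, T., Goodhill, G. J. and Hu, H. (2026). Optimal spectral shrinkage via Krylov approximation. arXiv:2611.02122.

Lubinsky, D. S. (2008). Universality limits at the hard edge of the spectrum for measures with compact support. *Int. Math. Res. Not.* **2008**.

Olver, F. W. J., Lozier, D. W., Boisvert, R. F. and Clark, C. W., eds. (2010). *NIST Handbook of Mathematical Functions*. Cambridge Univ. Press.

Preda, C. and Saporta, G. (2005). PLS regression on a stochastic process. *Comput. Statist. Data Anal.* **48** 149–158.

Rakhmanov, E. A. (1996). Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable. *Sb. Math.* **187** 1213–1228.

Velikanov, M. and Yarotsky, D. (2024). Tight convergence rate bounds for optimization under power law spectral conditions. *J. Mach. Learn. Res.* **25**.

Wold, H. (1975). Soft modelling by latent variables: The non-linear iterative partial least squares (NIPALS) approach. In *Perspectives in Probability and Statistics* (J. Gani, ed.). Academic Press, London.
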